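# A spectral Lovász–Simonovits theorem for odd cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lovász–Simonovits theorem, and the density theorems that grew out of it, count the cliques forced by a given number of edges. Their spectral counterparts prescribe the spectral radius instead. For odd cycles, sharp spectral counts have been known only when the spectral radius of the $n$-vertex host graph is $n/2+o(n)$. We determine the asymptotically minimum number of copies of $C_\ell$ in graphs with spectral radius at least $\gamma n$, for every $\gamma\in(1/2,1)$ and every odd $\ell$ above an absolute constant. We do the same for every odd $\ell\ge5$ when $\gamma$ is close to $1/2$ or to $1$. The extremal structures have at most three vertex classes, and they are not always complete multipartite. The main ingredient is of independent interest: for every $\gamma$, we find how negative the least eigenvalue of a graph with spectral radius $\gamma n$ can be. This contains the bound $2n/\sqrt3$ on the spread due to Breen, Riasanovsky, Tait and Urschel, and gives a proof of it without computer assistance.

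## 1 Introduction

Supersaturation problems ask how many copies of a graph $F$ must appear once the host graph is too dense to avoid $F$. Write $T_{n,2}$ for the balanced complete bipartite graph on $n$ vertices.

### 1.1 Extremal graph results on cliques and odd cycles

Lovász and Simonovits [12] proved that $e(T_{n,2})+q$ edges force $q\lfloor n/2\rfloor$ triangles whenever $q<n/2$. Mubayi [13] and Pikhurko and Yilma [17] obtained results of this kind for all color-critical graphs, including odd cycles. The minimum density of a clique at every edge density was found by Razborov [18], Nikiforov [15] and Reiher [19]. For odd cycles, Bennett, Dudek, Lidický and Pikhurko [2] settled the case of $C_5$ at the Turán densities, and Im, Kim and Yang [9] recently proved Goodman-type bounds for longer cycles.

### 1.2 Eigenvalues and counting odd cycles

Let $\lambda(G)$ and $\lambda_n(G)$ be the largest and least adjacency eigenvalues of an $n$-vertex graph $G$. Since $\lambda(G)\ge 2e(G)/n$, a lower bound on $\lambda(G)$ is a weaker hypothesis than the corresponding bound on the size.

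Counting under this hypothesis began with Bollobás and Nikiforov [3] and Ning and Zhai [16]. Li, Feng and Peng [10] proved a spectral Lovász–Simonovits theorem for $q=O(\sqrt n)$. They asked for the minimum number of triangles when $\lambda(G)=\gamma n$, and for sharp spectral results on other color-critical graphs. Fang, Li, Lin and Ma [7] extended their theorem to all color-critical graphs; see also Wu and Lu [20] for cliques. For odd cycles, Chen and Li [6] found the exact range of $q$ and proved the following sharp estimate.

**Theorem 1.1** (Chen–Li [6]). *For every odd $\ell\ge3$ there is $\delta>0$ such that the following holds for large $n$. If $0<C\le\delta n^{-1/2}$ and $\lambda(G)\ge\lambda(T_{n,2})+C$, then $G$ has at least $(\frac12-o(1))\,Cn\,(n/2)^{\ell-2}$ copies of $C_\ell$.*

To our knowledge, no sharp bound was known for an odd cycle of length at least five at any fixed $\gamma\in(1/2,1)$.

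The number of closed walks of odd length $\ell$ is the sum of the $\ell$-th powers of the eigenvalues. So a graph with few long odd cycles must have a very negative least eigenvalue. This leads to the joint behavior of $\lambda(G)$ and $\lambda_n(G)$, a special case of Nikiforov's problem on linear combinations of eigenvalues [14]. Its best-known instance is the spread conjecture of Gregory, Hershkowitz and Kirkland [8], which was proved for large $n$ in [4]. The core of that proof is the following bound, obtained with the help of interval arithmetic.

**Theorem 1.2** (Breen–Riasanovsky–Tait–Urschel [4]). *Every $n$-vertex graph satisfies $\lambda(G)-\lambda_n(G)\le 2n/\sqrt3$.*

## 2 Main results

### 2.1 The spectral density of odd cycles

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Let $\lambda(W)$ and $-\alpha(W)$ be the largest and least eigenvalues of its integral operator. Let $t(C_\ell,W)$ be the density of $C_\ell$, which equals the sum of the $\ell$-th powers of the eigenvalues. Put
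$$c_\ell(\gamma)=\min\{t(C_\ell,W):\lambda(W)\ge\gamma\}.$$
By the standard correspondence between graphs and graphons, the minimum number of copies of $C_\ell$ in an $n$-vertex graph with $\lambda(G)\ge\gamma n$ is $(c_\ell(\gamma)+o(1))n^\ell/(2\ell)$. For odd $\ell$ and $\gamma\le1/2$ we have $c_\ell(\gamma)=0$.

We write $K_b$ for a clique of measure $b$ and $I_x$ for an independent set of measure $x$. The symbols $\vee$ and $\sqcup$ denote join and disjoint union. For $1/2<\gamma<1$, let
$$\alpha_B=\frac{1-\gamma+\sqrt{(1-\gamma)(1+7\gamma)}}4,\qquad \alpha_S=\frac{\sqrt{(1-\gamma)(1+3\gamma)}-(1-\gamma)}2 .$$
We need the following graphons.

- $B_\gamma=K_{1-2\alpha_B}\vee I_{\alpha_B}\vee I_{\alpha_B}$. Its nonzero eigenvalues are $\gamma$, $-\alpha_B$ and $-(\gamma+\alpha_B-1)$, and the least is $-\alpha_B$.
- $T(x,b,z)=I_x\vee(K_b\sqcup I_z)$, where $x,b>0$, $z\ge0$ and $x+b+z=1$. Its nonzero eigenvalues are roots of $t^3-bt^2-x(b+z)t+xbz$.
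- $\mathcal T_\gamma$ is the one-parameter family of graphons $T(x,b,z)$ with spectral radius $\gamma$. Its member with $z=0$ is the *split graphon* $S_\gamma$, whose nonzero eigenvalues are $\gamma$ and $-\alpha_S$.

**Theorem 2.1.** *There are absolute constants $\ell_0$ and $c>0$ with the following properties. Let $\ell\ge5$ be odd, let $1/2<\gamma<1$, and let $W$ attain $c_\ell(\gamma)$.*

*(a) If $\ell\ge\ell_0$, then $W=B_\gamma$ or $W\in\mathcal T_\gamma$. Hence*
$$c_\ell(\gamma)=\min\{t(C_\ell,H):H\in\{B_\gamma\}\cup\mathcal T_\gamma\}.$$

*(b) If $\gamma\le\frac12+c$, or if $\gamma\le\frac23$ and $\ell\ge\ell_0$, then $W=B_\gamma$ and*
$$c_\ell(\gamma)=\gamma^\ell-\alpha_B^\ell-(\gamma+\alpha_B-1)^\ell .$$

*(c) If $\gamma\ge1-c$, then $W=S_\gamma$ and $c_\ell(\gamma)=\gamma^\ell-\alpha_S^\ell$.*

Graphons are identified up to null sets and measure-preserving relabeling.

**Remark.** Expanding (b) at $\gamma=1/2$ shows that a spectral surplus $C=\varepsilon n$ forces $(\frac13+O_\ell(\varepsilon)+o(1))\,Cn\,(n/2)^{\ell-2}$ copies of $C_\ell$, and no more. Thus the coefficient $\frac12$ of Theorem 1.1 falls to $\frac13$ in the linear range.

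### 2.2 The range of the extreme eigenvalues

Put $\alpha^*(\gamma)=\max\{\alpha(W):\lambda(W)\ge\gamma\}$, and call a maximizer *extremal*. Every $n$-vertex graph with $\lambda(G)\ge\gamma n$ satisfies $\lambda_n(G)\ge-\alpha^*(\gamma)n$, and this is asymptotically sharp. Clearly $\alpha^*(\gamma)=1/2$ for $\gamma\le1/2$. Let $\gamma_1=(1+\sqrt3)/3\approx0.911$.

**Theorem 2.2.** *Let $1/2<\gamma<1$ and let $W$ be extremal. Then $W=B_\gamma$ or $W\in\mathcal T_\gamma$. Moreover:*

*(a) if $\gamma\le2/3$, then $W=B_\gamma$;*

*(b) if $6/7\le\gamma<\gamma_1$, then $W=T(x,b,z)$ with $z>0$;*

*(c) if $\gamma\ge\gamma_1$, then $W=S_\gamma$.*

**Corollary 2.3.** *Every graphon satisfies $\lambda(W)+\alpha(W)\le2/\sqrt3$. In particular, Theorem 1.2 holds.*

**Remark.** We shall see that the minimizers for $C_\ell$ approach extremal graphons as $\ell\to\infty$. So for fixed $\gamma\in[6/7,\gamma_1)$ and large $\ell$, they contain a positive density of induced copies of an edge plus an isolated vertex. They are then far from complete multipartite, unlike the Lovász–Simonovits graphs.

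### 2.3 Our approach and organization

**Our approach.** A variational argument, in the spirit of [18, 19], shows that an extremal graphon is a join of two threshold graphons and that its two eigenfunctions lie on a circle. For the spread, this step is due to [4], where the remaining cases are treated by computer. We replace the computation by two exchange arguments.

The first shows that one side of the join is an independent set. The second shows that the other side is a quasi-star or a quasi-clique, an eigenvalue analogue of the theorem of Ahlswede and Katona [1]. The optimality conditions then hold strictly, and this lets us pass from the least eigenvalue to odd cycles with no error term.

**Organization.** Section 3 contains the preliminaries. Section 4 proves the first assertion of Theorem 2.2. Section 5 proves Corollary 2.3 and the rest of Theorem 2.2. Section 6 proves Theorem 2.1, and Section 7 lists open problems.

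**Notation.** We write $W_v=W(v,\cdot)$, $U=1-W$, and $\mathcal G$ for the set of measurable functions $g:[0,1]\to[0,1]$. Statements about vertices or pairs are meant almost everywhere.

We also allow graphons on spaces of total measure $M\neq1$. Normalizing the measure divides all eigenvalues by $M$.

## 3 Preliminaries

We use the following standard fact [11]. Every sequence of graphons has a subsequence that converges in cut norm after relabeling, and hence in operator norm on $L^2$. Along it, the extreme eigenvalues and the cycle densities converge. So do the unit eigenfunctions, in $L^2$ and up to sign, for each simple nonzero eigenvalue of the limit. In particular, $c_\ell(\gamma)$ and $\alpha^*(\gamma)$ are attained.

Let $R^2$ be the sum of the squares of the eigenvalues other than one copy each of $\lambda=\lambda(W)$ and $-\alpha=-\alpha(W)$. Since $\iint W^2\le\iint W\le\lambda$, we have, for odd $\ell$,
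$$\alpha^2+R^2\le\lambda(1-\lambda),\qquad t(C_\ell,W)\ge\lambda^\ell-\alpha^{\ell-2}\lambda(1-\lambda).\tag{1}$$

### 3.1 Graphons with three classes

**Lemma 3.1.** *Let $\lambda>\alpha>0$ and $d=\lambda-\alpha$. The total measure is arbitrary in this lemma.*

*(a) The characteristic polynomial $t^3-bt^2-(b(x+y)+xy)t-bxy$ of $K_b\vee I_x\vee I_y$ has roots $\lambda,-\alpha$ if and only if $xy=\lambda\alpha(d-b)/b$ and the total measure is*
$$M_1(b)=b-d+\frac{\lambda^2+\alpha^2}b-\frac{\lambda\alpha d}{b^2}.$$
*The third root is then $b-d$. Moreover $M_1'(b)=(b-d)(b^2+db-2\lambda\alpha)/b^3$, so $M_1$ has no local minimum in $(0,d)$.*

*(b) The characteristic polynomial of $I_x\vee(K_b\sqcup I_z)$ has roots $\lambda,-\alpha$ if and only if, with $\beta=b-d$,*
$$x(b+z)=\lambda\alpha-d\beta,\qquad xbz=\lambda\alpha\beta .$$
*In that case $xb^2=d(\lambda\alpha-\beta b)$. Solutions with $x>0$ and $z\ge0$ correspond to $b\in[d,\lambda)$. Their total measure $M_2(b)$ is strictly convex, and $M_2'(d)=1-2\lambda\alpha/d^2$.*

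*(c) In (a), the choice $x=y=\alpha$ gives $b=\lambda d/(\lambda+\alpha)$ and total measure $\lambda+2\alpha^2/(\lambda+\alpha)$. In (b), the choice $z=0$ gives total measure $\lambda+\alpha^2/d$.*

*Proof.* The identities are Vieta's formulas. In (b) they give
$$x=\frac{d\lambda\alpha}{b^2}+\frac{d^2}b-d,\qquad z=\frac{\lambda\alpha}d\cdot\frac w{1-w},\qquad\text{where } w=\frac{b(b-d)}{\lambda\alpha}.$$
Both are strictly convex in $b$, with derivatives $-1-2\lambda\alpha/d^2$ and $1$ at $b=d$. ∎

By (c), $2\alpha_B^2=(1-\gamma)(\gamma+\alpha_B)>\gamma(1-\gamma)$. Since $\alpha^*(\gamma)\ge\alpha_B$, it follows from (1) that $R<\alpha$ in every extremal graphon.

### 3.2 The optimality condition

**Lemma 3.2.** *Let $1/2<\gamma<1$. Let $\varphi\ge0$ and $f$ be unit eigenfunctions of $W$ for $\lambda=\lambda(W)$ and $-\alpha=-\alpha(W)$, and put $Q_1(g)=\langle g,\varphi\rangle^2/\lambda$. Suppose that one of the following holds.*

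*(A) $W$ is extremal for $\gamma$, and $Q_2(g)=\langle g,f\rangle^2/\alpha$.*

*(C) $W$ attains $c_\ell(\gamma)$ for some odd $\ell\ge5$, and $Q_2(g)=-\langle g,W^{\ell-2}g\rangle$.*

*Then $\lambda=\gamma$, and there is $\kappa\ge0$ such that almost every $W_v$ maximizes $\kappa Q_1+Q_2$ over $\mathcal G$. In case (A), $\kappa>0$.*

*Proof.* Take $g\in\mathcal G$ and a set $S$ of positive measure. Reduce the measure on $S$ uniformly by a total of $\varepsilon$, and add a new class of measure $\varepsilon$ with neighborhood $g$. Extend $\varphi$ and $f$ to this class by $\langle g,\varphi\rangle/\lambda$ and $-\langle g,f\rangle/\alpha$. Put
$$\delta_i=Q_i(g)-\frac1{|S|}\int_SQ_i(W_v)\,dv .$$

Up to $O(\varepsilon^2)$, the Rayleigh quotient of $\varphi$ increases by $\varepsilon\delta_1$. In case (A), that of $f$ decreases by $\varepsilon\delta_2$. In case (C), $t(C_\ell,W)$ decreases by $\ell\varepsilon\delta_2$.

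Finitely many such operations can be performed together, and their first-order effects add. So the convex hull of the vectors $(\delta_1,\delta_2)$ misses the open positive quadrant. Hence there are $\kappa_1,\kappa_2\ge0$, not both zero, with $\kappa_1\delta_1+\kappa_2\delta_2\le0$ for all $g$ and $S$. This says that almost every $W_v$ maximizes $\kappa_1Q_1+\kappa_2Q_2$.

In case (A), we may take $\kappa_1=0$ if $\lambda>\gamma$. But $\kappa_1=0$ forces $|f|$ to be constant and $W_v$ to be the indicator of the set where $f$ has the sign opposite to $f(v)$. Then $W$ is bipartite and $\lambda\le1/2$, a contradiction. So $\lambda=\gamma$ and $\kappa_1>0$.

In case (C), (1) gives $t(C_\ell,W)>0$. Thus $\lambda=\gamma$, since otherwise we could multiply $W$ by a constant less than $1$.

In both cases, $\kappa_2=0$ would give $\lambda\varphi\equiv\int\varphi$ and so $\lambda=1$. Hence $\kappa_2>0$. ∎

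### 3.3 An exchange inequality

For $a,b>0$ and $t\ne0$, consider the equations
$$t\xi=t+b\zeta,\qquad t\zeta=t+a\xi+b\zeta .\tag{2}$$
They have a solution exactly when $D=t^2-bt-ab\neq0$, namely $\xi=t^2/D$ and $\zeta=t(t+a)/D$. Put $\Phi_t(a,b)=a\xi+b\zeta$.

**Lemma 3.3.** *Let $t_1>0>t_2$, and suppose that the corresponding solutions $\xi_i,\zeta_i$ of (2) are positive. Suppose that there are $\omega_1,\omega_2>0$ with*
$$\sum_i\omega_i=\sum_i\omega_i\xi_i^2=\sum_i\omega_i\zeta_i^2=1 .$$
*Then there are $a',b',c'>0$ with $a'+b'+c'<a+b$ and $\Phi_{t_i}(a',b')+c'=\Phi_{t_i}(a,b)$ for $i=1,2$.*

*Proof.* By (2),
$$\frac bt=\frac{\xi-1}\zeta,\qquad \frac at=\frac{\zeta-\xi}\xi .\tag{3}$$
So $\zeta_2<\xi_2<1<\xi_1<\zeta_1$. By the hypothesis, $s=(\zeta_i^2-\xi_i^2)/(\zeta_i^2-1)$ does not depend on $i$. It lies in $(0,1)$ and satisfies
$$\xi_i^2-(1-s)\zeta_i^2=s .\tag{4}$$

Differentiation gives $\partial_a\Phi_t=\xi^2$, $\partial_b\Phi_t=\zeta^2$, and
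$$\partial_a^2\Phi_t=\frac{2b\xi^3}{t^2},\qquad\partial_a\partial_b\Phi_t=\frac{2\xi^2\zeta}t,\qquad\partial_b^2\Phi_t=\frac{2\zeta^3}t .$$

Consider the smooth curve through $(a,b)$ on which $\Phi_{t_1}-\Phi_{t_2}$ is constant. By (4), it has tangent $(1,s-1)$, and both $\Phi_{t_i}$ have derivative $s>0$ in this direction. Take $(a',b')$ on the curve with $a'$ slightly less than $a$, and let $c'>0$ be the common decrease of the $\Phi_{t_i}$.

Put $\Theta=\sum_i\omega_i\Phi_{t_i}-a-b$. Then $a'+b'+c'-a-b=\Theta(a,b)-\Theta(a',b')$. The gradient of $\Theta$ vanishes at $(a,b)$. It therefore suffices to show that its Hessian is positive in the direction $(1,s-1)$.

By (3) and (4), the Hessian of $\Phi_t$ in this direction is
$$\frac{2(s^2-\xi^3)}{t\zeta}=-\frac{2(1-s)}b\,(\xi^2-1)\,G(1/\xi),\qquad\text{where }\ G(p)=\frac{1-s^2p^3}{(1+p)(1-sp^2)}.$$
Put $p=1/\xi_1<1<P=1/\xi_2$. Since $\omega_1(\xi_1^2-1)=-\omega_2(\xi_2^2-1)>0$, we must prove $G(P)>G(p)$.

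**Step 1: relations between $p$ and $P$.** Put $q=\xi_1/\zeta_1<1<Q=\xi_2/\zeta_2$. By (4),
$$(1-sp^2)q^2=(1-sP^2)Q^2=1-s.\tag{5}$$
By (3) and (4), $\frac ab=\frac s{1-s}\cdot\frac{1+p}{1+q}=\frac s{1-s}\cdot\frac{1+P}{1+Q}$. So we may define
$$k=\frac{1+p}{1+q}=\frac{1+P}{1+Q}.$$

We claim that $k<1$. Equation (5) gives
$$\frac{1-q^2}{1-p^2}=\frac{sq^2}{1-s}<\frac{sQ^2}{1-s}=\frac{Q^2-1}{P^2-1}.$$
If $k\ge1$, then $p\ge q$ and $P\ge Q$, so the left side is at least $1$ and the right side is at most $1$. This proves the claim.

Put $l=2k-1$ and $E=1-sP^2>0$. Then (5) gives
$$s(P-1)=\frac{E(Q-1)}k=\frac{E(P-l)}{k^2},\tag{6}$$
and the same identity holds for $p$. Thus $p$ and $P$ are roots of $sk^2(u-1)=(1-su^2)(u-l)$. Subtracting the two equations and dividing by $P-p$, we get
$$1/s=k^2+p^2+pP+P^2-l(p+P).\tag{7}$$

**Step 2: the inequality.** Put $A=1-sP$, so that $E<A<1-s$. After clearing the positive denominators and dividing by $P-p$, the difference $G(P)-G(p)$ becomes
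$$\Psi=s(P-1)-(1-s)E+sp\,\big[A(1+P-spP)+(1-s)p\big].$$
Since $sP<1$ and $1-s>A$, the bracket is at least $A(1+P)>E(1+P)$. Hence (6) and (7) give
$$\frac{\Psi}{sE}>\frac{P-l}{sk^2}+1-\frac1s+p(1+P)=(P-l)\Big(\frac1{sk^2}-P\Big)+(1-k^2)+p(2k-p).$$
All three terms are positive, because $P>1>l$, $sk^2P<1$, $k<1$ and $2k>k(1+q)=1+p$. ∎

## 4 The structure of extremal graphons

In this section $W$ is extremal for $\gamma\in(1/2,1)$. We write $\lambda=\gamma$ and $\alpha=\alpha^*(\gamma)$. By Lemma 3.2,

> $(\ast)$ no graphon $W'$ has $\lambda(W')>\lambda$ and $\alpha(W')\ge\alpha$.

In particular, no graphon of total measure less than $1$ has both $\lambda$ and $-\alpha$ as eigenvalues.

Rescale the eigenfunctions $\varphi\ge0$ and $f$ so that the form in Lemma 3.2 is a positive multiple of
$$L(g)=\frac{\langle g,\varphi\rangle^2}{\lambda^2}+\frac{\langle g,f\rangle^2}{\alpha^2},\qquad\text{with }\max_{\mathcal G}L=1 .$$
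Since $L(W_v)=1$, we have $\varphi^2+f^2=1$. Choose the sign of $f$ so that $\sigma=\int f\ge0$. Put $X=\{f>0\}$ and $Y=\{f\le0\}$. The proof has three steps.

- We show that $X$ is independent and completely joined to $Y$ (Lemmas 4.1 and 4.2).
- We show that $Y$ consists of at most two classes (Lemmas 4.3 and 4.4).
- We exclude the unbalanced graphons $K_b\vee I_x\vee I_y$ (Lemma 4.5).

To each $g\in\mathcal G$ we associate the *point* $(\varphi_g,f_g)=(\langle g,\varphi\rangle/\lambda,\,-\langle g,f\rangle/\alpha)$. The point of $W_v$ is $(\varphi(v),f(v))$. For two points, put $\Delta=\varphi\varphi'/\lambda-ff'/\alpha$.

**Lemma 4.1.** *We have $\varphi>0$. If $g$ maximizes $L$, then for almost every $v$ the number $\Delta(g,v)$ is nonzero, and $g(v)$ is $1$ or $0$ according as it is positive or negative.*

*Proof.* Suppose that $\varphi(v)=0$ and, say, $f(v)=1$. Then $W_v$ vanishes on $\{\varphi>0\}$. Since $f\perp\varphi$, the set $S=\{\varphi>0,\ f\le0\}$ has positive measure. Then $L(W_v+1_S)>1$, a contradiction. The case $f(v)=-1$ is symmetric.

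The second assertion follows from $L(g+h)=L(g)+2\int h(v)\Delta(g,v)\,dv+L(h)$, since $L(h)>0$ for every nonzero $h$ of constant sign. ∎

Thus $W$ is $\{0,1\}$-valued and all pairs between $X$ and $Y$ are adjacent. Put $\tau=|f|/\varphi$ and $r=\alpha/\lambda$. Two vertices on the same side are adjacent if $\tau\tau'<r$ and nonadjacent if $\tau\tau'>r$. Equality occurs only on a null set.

**Lemma 4.2.** *The set $X$ is independent and $|X|\ge\alpha$, with equality if $\sigma=0$.*

*Proof.* Put $A=\int_Xf$, $B=A-\sigma>0$ and $x=\alpha A/B\ge\alpha$. On $X$, the eigenvalue equation gives
$$\alpha f\le B,\qquad Uf=\alpha f+\sigma .$$
Equality holds in the first relation throughout $X$ exactly when $X$ is independent. Integrating it gives $x\le|X|$, with equality in that case.

Put $\psi=\lambda\varphi/\int\varphi$. Then $\int\psi=\lambda$ and $\lambda(1-\psi)=U\psi$. Every vertex of $X$ has $Uf>0$, so $\psi<1$ on $X$. Put $\Gamma=\int_Xf\psi$. Since $U$ vanishes between $X$ and $Y$,
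$$\lambda(A-\Gamma)=\int_Xf\,U\psi=\int_X\psi\,Uf=\alpha\Gamma+\sigma\int_X\psi\ge\Big(\alpha+\frac{\sigma\alpha}B\Big)\Gamma=x\Gamma .$$
Hence $A-\Gamma\ge Ax/(\lambda+x)$. If $X$ is not independent, it follows that
$$\int_X(1-\psi)>\frac\alpha B\,(A-\Gamma)\ge\frac{x^2}{\lambda+x}.\tag{8}$$

In that case, form $W'$ by replacing the graphon on $X$ with $I_x\vee K_{|X|-x}$. The function equal to $B/\alpha$ on $I_x$, to $0$ on the new clique and to $f$ on $Y$ has Rayleigh quotient $-\alpha$. So $\alpha(W')\ge\alpha$.

Let $\psi'$ equal $\lambda/(\lambda+x)$ on $I_x$, $1$ on the new clique and $\psi$ on $Y$. Then $\lambda\psi'+U'\psi'=\lambda$, where $U'=1-W'$. Also $\int\psi'>\lambda$ by (8). Therefore $W'\psi'=\int\psi'-\lambda+\lambda\psi'>\lambda\psi'$, contradicting $(\ast)$. ∎

If $\sigma=0$, Lemma 4.2 applies to both $f$ and $-f$. The vertices with $f=0$ are adjacent to everything, so $W=K_{1-2\alpha}\vee I_\alpha\vee I_\alpha=B_\gamma$.

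In Lemmas 4.3–4.5 we assume $\sigma>0$. Then $f<0$ on $Y$, since a vertex adjacent to everything has $f=-\sigma/\alpha$. A *class* is a level set of $\tau$ in $Y$ of positive measure.

**Lemma 4.3.** *The set $Y$ is a union of finitely many classes.*

*Proof.* We use a form of Zykov symmetrization. The set $Y'=\{v\in Y:\tau(v)^2>r\}$ is independent. Suppose that $\varphi$ takes more than two essential values on $Y'$. Choose sets $S_1,S_2,S_3\subseteq Y'$ of positive measure on which $\varphi$ lies in disjoint intervals.

The matrix $(\int_{S_i}\varphi^j)_{1\le i\le3,\,0\le j\le2}$ is nonsingular, since a nonzero quadratic has at most two roots. So some combination $\rho$ of the functions $1_{S_i}$ satisfies $\int\rho=\int\rho\varphi^2=0$ and $\int\rho\varphi\ne0$. Then also $\int\rho f^2=0$.

Multiply the measure by $1+\varepsilon\rho$ for a small $\varepsilon>0$. As $Y'$ is independent, the Rayleigh quotients of $\varphi$ and $f$ do not change. However, the eigenvalue equation for $\varphi$ now fails on $X$. So the spectral radius has increased, contradicting $(\ast)$.

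Thus $Y'$ has at most two classes. The neighborhood of a vertex of $Y\setminus Y'$ is determined by its adjacency to these classes, and the neighborhood determines $\tau$. ∎

**Lemma 4.4.** *The set $Y$ has at most two classes. If $Y=K_b\sqcup I_z$ with $b,z>0$, then $L(1)<1$.*

*Proof.* Compare the product of the smallest and largest values of $\tau$ on $Y$ with $r$. Either the first class is a clique joined to all of $Y$, or the last class is isolated in $Y$. Remove that class and repeat. The two kinds of step alternate, since distinct classes have distinct neighborhoods.

Suppose that there are at least three classes, and let $H$ be the graphon on the last three removed. Each vertex outside $H$ is adjacent to all or none of $H$. Either $H$ or its complement has the form
$$H^\circ=(I_a\vee K_b)\sqcup I_c .$$

Let $y$ be $\varphi$ or $f$, with eigenvalue $t$. On $H$ we have $ty=Hy+E$ for a constant $E$. Equivalently, $-ty=(1-H)y-E-\int_Hy$. In either case,
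$$t^\circ y=H^\circ y+E^\circ$$
with a constant $E^\circ$, where $t^\circ=t$ if $H^\circ=H$ and $t^\circ=-t$ otherwise. The two values of $t^\circ$ have opposite signs.

The values of $y$ on $I_c$, $I_a$, $K_b$ are $y_0=E^\circ/t^\circ$, $\xi y_0$, $\zeta y_0$, where $(\xi,\zeta)$ solves (2) for $t^\circ$. Both $\xi$ and $\zeta$ are positive, since $y$ has constant sign on $Y$. Also
$$\int_Hy=y_0\big(\Phi_{t^\circ}(a,b)+c\big).$$

The equation $\varphi^2+f^2=1$ supplies the hypothesis of Lemma 3.3, with the two numbers $y_0^2$ as weights. Replace $(a,b,c)$ by $(a',b',c+c')$, keep $y_0$, and solve (2) again. Both $E^\circ$ and $\int_Hy$ are preserved, so $\lambda$ and $-\alpha$ remain eigenvalues. The total measure has decreased, a contradiction.

For the second assertion, take $H=Y$. Its complement has the form $H^\circ$ with $c=0$. The two numbers $y_0$ are now $\int\varphi/\lambda>0$ and $-\sigma/\alpha<0$, which have the signs of $\varphi$ and $f$ on $Y$. If $L(1)=1$, their squares sum to $1$, and the same argument applies. ∎

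**Lemma 4.5.** *We have $W\in\mathcal T_\gamma$.*

*Proof.* The set $Y$ is not independent, since $\lambda>1/2$. By Lemma 4.4, it remains to exclude $W=K_b\vee I_x\vee I_y$ with $b,x,y>0$.

Here $x\ne y$, since otherwise $f$ would be antisymmetric and $\sigma=0$. So $x+y$ and $xy$ can be varied freely near their values. By Lemma 3.1(a), we have $0<b<d$, and a small change of $b$ lowers the total measure while keeping the eigenvalues $\lambda$ and $-\alpha$. This is a contradiction. ∎

This proves the first assertion of Theorem 2.2. For Section 6, we record that the optimality conditions are strict.

**Lemma 4.6.** *Let $W$ be extremal. The maximizers of $L$ are the neighborhoods $W_v$, together with possibly $1_X$ when $W=S_\gamma$; we regard the latter as the neighborhood of an empty class $I_z$. For any two points of maximizers, $\Delta$ is positive if the corresponding classes are adjacent in $B_\gamma$ or $T(x,b,z)$, and negative otherwise.*

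*Proof.* By Lemma 4.1, a maximizer is the indicator of a nonempty initial or final segment of the classes of $W$, ordered by $f/\varphi$.

In $B_\gamma$, the only such segments that are not neighborhoods are the two independent classes. Adding the clique to either one increases $L$.

In $T(x,b,z)$ with $z>0$, the other segments are $I_z$ and the whole space. Adding $K_b$ to $I_z$ increases $L$, and $L(1)<1$ by Lemma 4.4. If $z=0$, the only other segment is $X$.

Lemma 4.1 gives the sign of $\Delta$ unless both points belong to the empty class. For that class, $\tau\tau_K>r>\tau_K^2$, where $\tau_K$ is the value of $\tau$ on the clique. So $\tau^2>r$, as required. ∎

## 5 Proof of Corollary 2.3 and Theorem 2.2(a)–(c)

**Proof of Corollary 2.3.** The cases $\lambda\le1/2$ and $\lambda=1$ are trivial. By Section 4, it suffices to treat $B_\gamma$ and $T(x,b,z)$. Put $s=\lambda+\alpha$.

For $B_\gamma$ we have $s(1-s)=2\alpha^2-\alpha s\ge-s^2/8$. So $s\le8/7<2/\sqrt3$.

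For $T(x,b,z)$, put $y=b+z$. By Lemma 3.1(b), $\beta\ge0$ and $\lambda\alpha\ge xy$, so $\beta\le bz/y$. Hence
$$s^2=d^2+4\lambda\alpha=4xy+b^2+2b\beta-3\beta^2\le4xy+(y-z)^2\Big(1+\frac{2z}y\Big)\le4y(1-y)+y^2\le\frac43.\qquad∎$$

**Proof of Theorem 2.2(a).** Let $\gamma\le2/3$, and suppose that $T(x,b,z)$ is extremal. As $\alpha_B$ decreases with $\gamma$, we have $\alpha\ge\alpha_B\ge(1+\sqrt{17})/12$. So $h=(\lambda-\alpha)/(\lambda+\alpha)\le2/9$.

Lemma 4.2 gives $x\ge\alpha$. Substituting this in $xb^2=d(\lambda\alpha-\beta b)$ yields
$$\lambda\beta^2+(\lambda+\alpha)d\beta\le d\alpha^2 .$$
Rescale the measure so that $\lambda=1+h$ and $\alpha=1-h$. Then $(1+h)\beta^2+4h\beta\le2h(1-h)^2$.

If $\beta\ge(4-9h)/8\ge1/4$, the left side exceeds the right by at least $\frac1{16}-\frac{h^2}2-2h^3>0$. Hence $\beta<(4-9h)/8$, and the total measure $M$ satisfies
$$M^2\ge4x(b+z)=4(1-h^2)-8h\beta>4-4h+5h^2\ge(2-h+h^2)^2 .$$
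Thus $M>\lambda+2\alpha^2/(\lambda+\alpha)$. By Lemma 3.1(c), a graphon of smaller measure has the eigenvalues $\lambda$ and $-\alpha$, a contradiction. ∎

**Proof of Theorem 2.2(b) and (c).** Put $r=\alpha/\lambda$. By Lemma 3.1(c), $B_\gamma$ has $\gamma=(1+r)/(1+r+2r^2)$, and $S_\gamma$ has $\gamma=(1-r)/(1-r+r^2)$. Both expressions decrease with $r$. Both equal $6/7$ at $r=1/3$, and the second equals $\gamma_1$ at $r=2-\sqrt3$.

If $B_\gamma$ is extremal, the split graphon with the same extreme eigenvalues has measure at least $1$. By Lemma 3.1(c), this gives
$$\lambda\le3\alpha,\quad\text{and hence}\quad\gamma\le6/7.\tag{9}$$

If $\gamma<\gamma_1$, then $S_\gamma$ has $r>2-\sqrt3$, that is, $d^2<2\lambda\alpha$. So $M_2'(d)<0$, and $S_\gamma$ is not extremal. At $\gamma=6/7$ we have $\alpha_B=\alpha_S$, so $B_\gamma$ is not extremal there either. This proves (b).

If $\gamma\ge\gamma_1$, Corollary 2.3 gives $r\le2-\sqrt3$ for every extremal graphon. So $M_2'(d)\ge0$, and strict convexity forces $b=d$, that is, $z=0$. This proves (c). ∎

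## 6 Proof of Theorem 2.1

Take a sequence of pairs $(\ell,\gamma)$ with $\ell\ge5$ odd and $\gamma\to\gamma_\infty$, and a minimizer $W$ for each pair. We suppress the index and pass to subsequences freely. Theorem 2.1 follows from Theorem 2.2(a) and three claims.

- If $1/2<\gamma_\infty<1$ and $\ell\to\infty$, then $W$ converges to an extremal graphon. Eventually $W=B_\gamma$ if the limit is $B_{\gamma_\infty}$, and $W\in\mathcal T_\gamma$ otherwise (Lemma 6.2).
- If $\gamma_\infty=1/2$, then eventually $W=B_\gamma$ (Lemma 6.3).
- If $\gamma_\infty=1$, then eventually $W=S_\gamma$ (Lemma 6.4).

Indeed, if the constants $\ell_0$ and $c$ did not exist, a sequence of counterexamples would contradict one of these claims.

By Lemma 3.2, $\lambda(W)=\lambda=\gamma$. Let $\varphi$ and $f$ be unit eigenfunctions for $\lambda$ and $-\alpha$, and let $(\lambda_i,f_i)$ be the other nonzero eigenpairs. Dividing the form of Lemma 3.2 by $\alpha^{\ell-2}$, we find $\nu\in\mathbb R$ such that almost every $W_v$ maximizes
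$$\tilde L(g)=\nu\langle g,\varphi\rangle^2+\langle g,f\rangle^2-\sum_i\Big(\frac{\lambda_i}\alpha\Big)^{\ell-2}\langle g,f_i\rangle^2 .\tag{10}$$
Differentiating at $g=W_v$ shows that $W=1$ where $\tilde\Delta>0$ and $W=0$ where $\tilde\Delta<0$, for
$$\tilde\Delta(v,w)=\nu\lambda\varphi(v)\varphi(w)-\alpha f(v)f(w)-\sum_i\Big(\frac{\lambda_i}\alpha\Big)^{\ell-2}\lambda_if_i(v)f_i(w).\tag{11}$$

In each case we will have $\eta:=(R/\alpha)^{\ell-3}\to0$. The sum in (10) is then at most $\eta\sum_i\langle g,f_i\rangle^2$ in absolute value. The sum in (11) is at most $\eta\varrho(v)\varrho(w)/\alpha$ in absolute value, where $\varrho(v)^2=\sum_i\langle W_v,f_i\rangle^2\le1$.

**Lemma 6.1.** *Suppose that $\eta\to0$ and $W=K_b\vee I_x\vee I_y$ with $b,x,y>0$. Suppose that $W$ converges to $I_{1/2}\vee I_{1/2}$ or to an extremal $B_{\gamma_\infty}$. Then eventually $x=y$.*

*Proof.* Let the nonzero eigenvalues be $\lambda,-\alpha,-\mu$. Vieta's formulas give
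$$\alpha+\mu=\lambda-b,\qquad\alpha\mu=\pi(b):=\frac{b(\lambda^2-\lambda b-b+b^2)}{\lambda+b}.$$
If $x\neq y$, we may vary $b$ in both directions, keeping $\lambda$ and the total measure fixed. Then
$$\alpha'=-\frac{\alpha+\pi'(b)}{\alpha-\mu},\qquad\mu'=-1-\alpha'.$$
Minimality gives $\alpha^{\ell-1}\alpha'+\mu^{\ell-1}\mu'=0$. Since $\mu=R$ and $\eta\to0$, this forces $\alpha'\to0$.

If the limit is bipartite, then $b,\mu\to0$ and $\alpha,\pi'(b)\to1/2$. So $\alpha'\to-2$, a contradiction.

Otherwise, differentiate the identity $M_1=1$ of Lemma 3.1(a) in $b$. Since $\alpha'\to0$, the limit satisfies $b^2+db=2\lambda\alpha$. But there $b=\lambda d/(\lambda+\alpha)$, and (9) gives $d\le2\alpha$ and $d\le(\lambda+\alpha)/2$. Hence
$$b^2+db=\frac{\lambda d^2(2\lambda+\alpha)}{(\lambda+\alpha)^2}<2\lambda\alpha,$$
again a contradiction. ∎

**Lemma 6.2.** *The first claim holds.*

*Proof.* Let $W^*$ be extremal for $\gamma_\infty$. Multiplying it by a constant, or mixing it with the constant graphon $1$, we obtain graphons with spectral radius $\gamma$ that converge uniformly to $W^*$. Since $R<\alpha$ in $W^*$, their $C_\ell$-densities are at most $\gamma^\ell-(\alpha^*(\gamma_\infty)-o(1))^\ell$.

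By (1), $\liminf\alpha\ge\alpha^*(\gamma_\infty)$. Thus $W$ converges to an extremal graphon $W_\infty$, and $\eta\to0$. The eigenvalues $\lambda$ and $-\alpha$ are simple in the limit, so $\varphi$ and $f$ converge in $L^2$ to eigenfunctions $\varphi_\infty$ and $f_\infty$.

Along a subsequence, $\tilde L/(1+|\nu|)$ converges uniformly on $\mathcal G$ to a nonzero form
$$\kappa_1\langle g,\varphi_\infty\rangle^2+\kappa_2\langle g,f_\infty\rangle^2,\qquad\kappa_2\ge0 .$$
Since $\tilde L(W_v)$ is constant in $v$, the function $\kappa_1\lambda^2\varphi_\infty^2+\kappa_2\alpha^2f_\infty^2$ is constant, with $\lambda,\alpha$ taken in the limit. As $W_\infty$ is not regular, this determines the ratio $\kappa_1:\kappa_2$. So the limit form is a positive multiple of the form $L$ of $W_\infty$.

Consequently, $L(W_v)=1-o(1)$ uniformly in $v$. After the rescaling of Section 4, every $(\varphi(v),f(v))$ is therefore within $o(1)$ of one of the at most three points in Lemma 4.6. Partition the vertices accordingly.

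By (11) and Lemma 4.6, $\tilde\Delta$ has the same sign as $\Delta$ on each pair of parts. Hence $W$ is exactly of the form $T(x,b,z)$ or $K_b\vee I_x\vee I_y$, according to the type of $W_\infty$. Lemma 6.1 finishes the proof. ∎

**Lemma 6.3.** *If $\gamma\to1/2$, then eventually $W=B_\gamma$.*

*Proof.* Put $\varepsilon=\gamma-1/2$. Comparing $W$ with $B_\gamma$ in (1) gives $\alpha^{\ell-2}\ge4\alpha_B^\ell$. So
$$\alpha\ge\alpha_B(2\alpha_B)^{2/3}=\tfrac12-O(\varepsilon),$$
uniformly in $\ell$. Hence $R^2=O(\varepsilon)$ and $\eta\to0$.

The limit of $W$ has nonzero eigenvalues $\pm1/2$ only. It is thus triangle-free with edge density at least $1/2$, so it is complete bipartite with parts $X,Y$ of measure $1/2$. Therefore $\varphi\to1$ and $f\to1_X-1_Y$ in $L^2$.

We first bound $\nu$ from below. Let $W_0$ be the restriction of $W$ to the pairs with $f(v)f(w)\ge0$. Since $W-W_0$ is bipartite, $\langle\varphi,W_0\varphi\rangle\ge\varepsilon$. Also $\iint W_0\tilde\Delta\ge0$ and $\langle f,W_0f\rangle\ge0$. The sum in (11) has $L^2$-norm at most $\alpha(R/\alpha)^{\ell-1}=O(\varepsilon^2)$. It follows that $\nu\ge-O(\varepsilon)$.

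Put $g_X=\int_Xg$ and $g_Y=\int_Yg$. Then $\tilde L/(1+|\nu|)$ converges uniformly to a nonzero form
$$\kappa_1(g_X+g_Y)^2+\kappa_2(g_X-g_Y)^2,\qquad\kappa_1,\kappa_2\ge0 .$$
For most $v$, the neighborhood $W_v$ has $(g_X,g_Y)$ close to $(\frac12,0)$ or $(0,\frac12)$. So these two pairs are maximizers. Comparing with $(\frac12,\frac12)$ gives $\kappa_2\ge3\kappa_1$. Thus $\nu\to\nu_\infty\in[0,\frac13]$, and the only other possible maximizer is $(\frac12,\frac12)$, when $\nu_\infty=\frac13$.

If $\nu_\infty<\frac13$, every $(\varphi(v),f(v))$ is close to $(1,\pm1)$. Then (11) makes $W$ bipartite, contradicting $\lambda>1/2$.

So $\nu_\infty=\frac13$, and every $(\varphi(v),f(v))$ is close to $(1,\pm1)$ or $(2,0)$. Now (11) gives $W=K_b\vee I_x\vee I_y$, where $b>0$ because $\lambda>1/2$. Lemma 6.1 applies. ∎

**Lemma 6.4.** *If $\gamma\to1$, then eventually $W=S_\gamma$.*

*Proof.* Put $\delta=1-\gamma$. Since $\alpha_S^2\sim\delta$, comparing $W$ with $S_\gamma$ in (1) gives $\alpha^2\sim\delta$ and $R=o(\alpha)$. So $\eta\to0$.

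**Step 1: $U$ is close to a small clique.** We have $\iint U\le1-\lambda^2-\alpha^2=(1+o(1))\alpha^2$ and $\langle f,Uf\rangle\ge\alpha$. Put $F=\sqrt\alpha f$. It follows that
$$\|U-F\otimes F\|_2=o(\alpha),\qquad\iint U(1-U)=o(\alpha^2).$$
So $F\otimes F$ is within $o(\alpha)$ in $L^2$ of a $\{0,1\}$-valued kernel $Z$.

As $\|F\|_2^2=\alpha$, some $w$ with $F(w)\ne0$ satisfies $\|F(w)F-Z_w\|_2=o(\sqrt\alpha)|F(w)|$. Thus $\|F-\theta1_X\|_2=o(\sqrt\alpha)$ for some set $X$ and some real $\theta$, with $\theta^2|X|\sim\alpha$. Comparing $\theta^21_{X\times X}$ with $Z$ gives $\theta^2\to1$.

After changing the sign of $f$ if necessary, we obtain
$$|X|\sim\alpha,\qquad\|f-\alpha^{-1/2}1_X\|_2=o(1),\qquad\|U-1_{X\times X}\|_1=o(\alpha^2).\tag{12}$$
The last estimate uses Cauchy–Schwarz on $X\times X$ and the bound on $\iint U$.

**Step 2: every vertex is of one of two kinds.** Rescale $\varphi$, adjusting $\nu$, so that $\int\varphi=\lambda$. Then $1-\varphi=U\varphi/\lambda\in[0,1]$ has integral $\delta$. Hence $\langle1,f\rangle^2+\sum_i\langle1,f_i\rangle^2\le\delta$.

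For $g\in\mathcal G$, put $s=\int(1-g)$ and $s_X=\int_X(1-g)$. By (10) and (12),
$$\tilde L(g)-\tilde L(1)=-\nu\big(2s-s^2+O(\delta)\big)+s_X^2/\alpha+o(s+\alpha).$$
By (12), some neighborhoods $W_v$ have $s=o(\alpha)$, and others have $s\sim s_X\sim\alpha$. Both kinds maximize $\tilde L$, so $\nu\to1/2$.

For an arbitrary $W_v$, the inequality $\tilde L(W_v)\ge\tilde L(1)$ gives
$$s-s^2/2\le s_X^2/\alpha+o(s+\alpha).$$
Since $s_X\le\min\{s,|X|\}$, we get first that $s=O(\alpha)$, and then that $s_X/\alpha$ is within $o(1)$ of $0$ or $1$.

The eigenvalue equations now give $\varphi(v)=1+o(1)$ and $F(v)=s_X/\alpha+o(1)$. Also $\varrho(v)^2\le2\delta+2s=O(\alpha)$. So (11) becomes
$$\tilde\Delta(v,w)=\tfrac12-F(v)F(w)+o(1).$$
Thus the vertices with $F$ near $1$ form an independent set, and all other pairs are adjacent. This means that $W=S_\gamma$. ∎

This completes the proof of Theorem 2.1.

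## 7 Concluding remarks

The constants $\ell_0$ and $c$ come from compactness and are not explicit. For short cycles, the middle range of $\gamma$ is left open, since the eigenvalues other than $\lambda$ and $-\alpha$ are no longer negligible there.

**Problem 7.1.** Does Theorem 2.1(a) hold for every odd $\ell\ge5$?

Theorem 2.2 reduces $\alpha^*(\gamma)$ to an explicit one-variable optimization for every $\gamma$. We have not located the change from $B_\gamma$ to $\mathcal T_\gamma$ inside $(2/3,6/7)$. Rough numerical evaluation suggests a single transition near $\gamma=0.82$.

Finally, it would be desirable to have an exact form of Theorem 2.1 for finite graphs.

**Problem 7.2.** Let $\ell\ge5$ be odd, let $n$ be large, and let $b$ be an integer with $1\le b\le\delta n$ for a small $\delta>0$. Does the join of a $b$-vertex clique with $T_{n-b,2}$ have the fewest copies of $C_\ell$ among all $n$-vertex graphs with at least its spectral radius?
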